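\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\htop}{h_{\rm top}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\area}{area}
\newcommand{\defn}[1]{\medskip\noindent{\sc #1:}}

\begin{document}

\title[Transitivity and measures of maximal entropy]{Transitivity and measures of maximal entropy\\ for endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

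\begin{abstract}
Buzzi, Crovisier and Sarig proved that a transitive $C^\infty$ surface diffeomorphism with positive entropy has a unique measure of maximal entropy. We show that this fails for non-invertible maps. For every $m$, there is a topologically exact $C^\infty$ local diffeomorphism of the two-torus, with entropy larger than the logarithm of its degree, that has exactly $m$ ergodic measures of maximal entropy, all of saddle type. This answers a question of Ghezal. We also address two questions of Lima, Obata and Poletti. Uniqueness fails for some transitive volume-preserving maps in the class of Andersson, Carrasco and Saghin, and it holds for transitive codimension one partially hyperbolic endomorphisms with entropy larger than the logarithm of the degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An invariant probability measure is a {\em measure of maximal entropy} when its entropy equals the topological entropy. By a theorem of Newhouse, every $C^\infty$ map of a closed manifold has one \cite{New}. In low dimension, one expects this measure to be unique as soon as the map is transitive and its entropy is large enough to force hyperbolicity. Buzzi proved this for $C^\infty$ interval maps \cite{Buz}, and Buzzi, Crovisier and Sarig for $C^\infty$ surface diffeomorphisms \cite{BCS}. Recently, Lin and Tian showed that a transitive $C^{1+}$ surface diffeomorphism with positive entropy has at most one such measure \cite{LT}. Here $C^{1+}$ means $C^{1+\beta}$ for some $\beta>0$. For diffeomorphisms in dimension three, uniqueness fails \cite{RRTU}.

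Between these cases lie the {\em endomorphisms} of surfaces, by which we mean local diffeomorphisms. They satisfy $\htop(f)\geq\log\deg(f)$, and the role of positive entropy is played by the strict inequality $\htop(f)>\log\deg(f)$. It forces every ergodic measure of maximal entropy to be of {\em saddle type}, i.e. to have one positive and one negative Lyapunov exponent.

The theorem of \cite{BCS} has three ingredients: each homoclinic class carries at most one measure of maximal entropy, finitely many classes carry one, and transitivity merges these classes. Lima, Obata and Poletti extended the first to non-invertible maps \cite{LOP}. Ghezal then extended the second to $C^\infty$ surface endomorphisms with $\htop(f)>\log\deg(f)$ \cite{Ghe}. The third remained open. Ghezal asked whether a transitive $C^\infty$ surface endomorphism can have two measures of maximal entropy of saddle type, and noted that the answer was unknown even if every point has dense pre-images \cite[Section 1.1 and Question 3]{Ghe}.

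Our main result is that the third ingredient is false. A map $f:M\to M$ is {\em topologically exact} if for every non-empty open set $V$ there is $n$ with $f^n(V)=M$. Such a map is topologically mixing, and every point has dense pre-images.

\begin{ltheorem}\label{thm.main}
For every $m\geq1$ there is a topologically exact $C^\infty$ endomorphism $f$ of the two-torus, with $\htop(f)>\log\deg(f)$, that has exactly $m$ ergodic measures of maximal entropy. They are Bernoulli, of saddle type, and supported on pairwise disjoint uniformly hyperbolic horseshoes.
\end{ltheorem}

Below we state a more general form of Theorem \ref{thm.main}. We then study the same problem in the two classes of maps for which it was raised in \cite{LOP}.

\subsection{Embedding disc maps in exact endomorphisms}

Let $\D$ be the closed unit disc. We call an orientation-preserving $C^\infty$ embedding $\Theta:\D\to\inte\D$ {\em tame} if:
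\begin{enumerate}[$\circ$]
\item the set $\Lambda_\Theta=\bigcap_{n\geq0}\Theta^n(\D)$ has empty interior;
\item the function $z\mapsto\sup_{n\geq0}\|d\Theta^n_z\|$ is locally bounded outside a compact set of zero area.
\end{enumerate}
The basic example is Smale's horseshoe map of the disc.

\begin{ltheorem}\label{thm.embedding}
There is $H>0$ with the following property. For every tame embedding $\Theta$ there are a topologically exact $C^\infty$ endomorphism $f$ of the two-torus, of degree $1001$, and a compact set $\Lambda=f(\Lambda)$ such that:
\begin{enumerate}[{\rm(1)}]
\item near $\Lambda$, the map $f$ is smoothly conjugate to $\Theta^{-1}$ near $\Lambda_\Theta$;
\item every ergodic measure $\mu$ with $\mu(\Lambda)=0$ satisfies $h_\mu(f)\leq H$.
\end{enumerate}
\end{ltheorem}

We outline the construction. We start with a skew product that has a thin band $B$ whose images cover the torus. Away from $B$ and two small rectangles it contracts area, so the orbits that leave $B$ or $\Lambda$ settle on a thin set. The only way back to $B$ is a channel along an unstable separatrix of a saddle. In this channel we install a plug with a segment of fixed points. The plug is $C^\infty$, but its transition map has unbounded distortion and can be prescribed almost freely. We use it to make the pre-images of $B$ reappear as very small discs, placed one after another in the gaps of the thin set, and accumulating on the stable manifold of the saddle. The pre-images of $B$ then become dense, while the unstable manifolds of the horseshoes miss all of them.

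Plugs go back to Wilson \cite{Wil}, and our successive choices are in the spirit of Anosov and Katok \cite{AK}.

\subsection{Non-uniformly hyperbolic volume-preserving endomorphisms}

For a volume-preserving endomorphism $f$ of $\T^2$, let
$$
C(f)=\sup_{n\geq1}\frac1n\inf_{z,\,\|v\|=1}\ \sum_{f^n(w)=z}\frac{\log\|(df^n_w)^{-1}v\|}{|\det df^n_w|}.
$$
Andersson, Carrasco and Saghin introduced the $C^1$ open set $\mathcal U=\{f:C(f)>0\}$ and proved that its elements are non-uniformly hyperbolic \cite{ACS}. Uniqueness of the measure of maximal entropy holds near their explicit examples \cite[Theorem D]{LOP}, and \cite[Question 4]{LOP} asks whether it holds for every transitive map in $\mathcal U$. The answer is negative.

\begin{ltheorem}\label{thm.conservative}
There is a transitive $f\in\mathcal U$ of class $C^\infty$ with at least two ergodic measures of maximal entropy. One has two positive Lyapunov exponents, and another is of saddle type.
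\end{ltheorem}

The mechanism here is a transition between measures of different indices, and the map satisfies $\htop(f)=\log\deg(f)$. The maps of Theorem \ref{thm.main}, in turn, are dissipative and are built with flat functions. We leave the following problem open.

\begin{question}
Let $f$ be a transitive $C^\infty$ surface endomorphism with $\htop(f)>\log\deg(f)$. Is its measure of maximal entropy unique if $f$ preserves volume? What if $f$ is real analytic?
\end{question}

\subsection{Partially hyperbolic endomorphisms}

Following \cite{LOP}, an endomorphism of a closed connected manifold is {\em codimension one partially hyperbolic} if it has a continuous invariant line field $E^c$ dominated by an invariant, uniformly expanded cone field of codimension one. Such maps have measures of maximal entropy \cite{AC}. If $f$ is $C^{1+}$ and $\htop(f)>\log\deg(f)$, then finitely many of them are ergodic, and there is only one if every curve tangent to the unstable cone has a dense orbit \cite[Theorem C]{LOP}. Question 3 of \cite{LOP} asks whether transitivity is enough. We show that it is, under the same entropy assumption.

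\begin{ltheorem}\label{thm.ph}
A transitive $C^{1+}$ codimension one partially hyperbolic endomorphism with $\htop(f)>\log\deg(f)$ has a unique measure of maximal entropy.
\end{ltheorem}

\subsection{Organization of the paper}
Section \ref{sec.prelim} fixes notation and lists the results we use. Section \ref{sec.model} builds a family of maps, parametrized by a sequence of points called targets. In Section \ref{sec.targets} we choose the targets and prove Theorems \ref{thm.main} and \ref{thm.embedding}. Sections \ref{sec.conservative} and \ref{sec.ph}, which do not depend on this construction, prove Theorems \ref{thm.conservative} and \ref{thm.ph}.

\section{Preliminaries}\label{sec.prelim}

Let $f$ be a $C^{1+}$ endomorphism of a closed connected manifold, and let $\deg(f)$ be the number of pre-images of a point.

\defn{Pre-orbits and cost} A {\em pre-orbit} of $z$ is a finite or infinite sequence $z=z_0,z_1,\ldots$ with $f(z_{i+1})=z_i$. We always read it in the order of increasing $i$. The {\em derivative} of $z_0,\ldots,z_n$ is $(df^n_{z_n})^{-1}$, and its {\em cost} is the norm of this linear map.

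\defn{Folding entropy} The {\em folding entropy} $F_\mu(f)$ of an invariant measure $\mu$ is the conditional entropy of $z$ given $f(z)$. It is at most $\min\{h_\mu(f),\log\deg(f)\}$.

\medskip
If $f$ is $C^2$ and $\mu$ is ergodic with Lyapunov exponents $\lambda_i$, then by \cite{Rue} and \cite{Liu03}
\begin{equation}\label{eq.ruelle}
h_\mu(f)\leq\sum_{\lambda_i>0}\lambda_i\qquad\text{and}\qquad h_\mu(f)\leq F_\mu(f)+\sum_{\lambda_i<0}|\lambda_i|.
\end{equation}

\defn{Homoclinic relation} For ergodic hyperbolic measures, write $\mu\preceq\nu$ if the natural extension has sets of positive measure for the lifts of $\mu$ and $\nu$ such that the unstable manifold of each point of the first meets transversally the stable manifold of each point of the second. The measures are {\em homoclinically related} if $\mu\preceq\nu$ and $\nu\preceq\mu$.

\medskip
By \cite[Theorem A]{LOP}, two homoclinically related measures of maximal entropy coincide.

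\section{A family of endomorphisms}\label{sec.model}

\subsection{The skew product}

Fix $k=1001$ and consider the torus $M=\R^2/\langle(1,4),(0,8)\rangle$. The coordinate $x$ is defined modulo $1$. Its level sets are circles of length $8$, which we call {\em fibers}. For small $\eta>0$, let
\begin{align*}
B&=[-0.55,0.55]\times[4-\eta,4+\eta], & S&=\left[-\tfrac1{3k},\tfrac1{3k}\right]\times[-1,1],\\
P&=\left[\tfrac14-\tfrac2k,\tfrac14+\tfrac2k\right]\times[-\eta,\eta], & \Delta&=\left[\tfrac38-\tfrac1k,\tfrac38+\tfrac1k\right]\times[2-\eta,2+\eta].
\end{align*}
These rectangles are embedded in $M$ and pairwise disjoint, and $\inte B$ meets every fiber. Let $p,q$ be the centers of $P,\Delta$, and let $S^\pm=S\cap\{\pm y\geq\frac12\}$.

We consider maps $F(x,y)=(kx,G(x,y))$ that send fibers to fibers by orientation-preserving diffeomorphisms. Over $|x|\leq0.55$, such a map has inverse branches $\psi_i$, $|i|\leq500$, with first coordinate $(x+i)/k$. We write $\psi_p=\psi_{250}$ and $\psi_q=\psi_{375}$.

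\begin{lemma}\label{lem.base}
There is $c_*\geq1$ such that for every small $\eta$ there is a $C^\infty$ map $F$ as above with the following properties.
\begin{enumerate}
\item[{\rm(F1)}] $F(x,y)=(kx,k^{-2}y)$ on $S$.
\item[{\rm(F2)}] $\psi_p|_P$ and $\psi_q|_\Delta$ are the homotheties of ratio $1/k$ that fix $p$ and $q$.
\item[{\rm(F3)}] Each $\psi_i|_B$ is a homothety of ratio $1/k$. The rectangles $D^\pm=\psi_{250\pm1}(B)$ lie in $\inte P$ and are centered at height $\pm\eta/2$. The other $\psi_i(B)$ lie in $\inte B$.
\item[{\rm(F4)}] The maps $\psi_i|_S$ for $i\neq0$, $\psi_i|_P$ for $i\neq0,250$, $\psi_i|_\Delta$ for $i\neq375$, and $\psi_0|_{S^\pm}$ are diagonal affine maps onto rectangles in $\inte B$ of height at most $\eta$.
\item[{\rm(F5)}] $\partial_yG\leq k^{-2}$ outside $B\cup P\cup\Delta$, $\partial_yG\leq k$ on $P$, and $|\partial_xG|\leq c_*$ everywhere.
\end{enumerate}
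\end{lemma}

\begin{proof}
Conditions (F1)--(F4) prescribe $F$ on finitely many rectangles, which we place as follows. For $i\neq250\pm1$, center $\psi_i(B)$ at height $4+(-1)^i\eta/2$. Put $\psi_0(S^+)$ just below $\psi_0(B)$ and $\psi_0(S^-)$ just above it. Put the other rectangles of (F4) in $\{|y-4|\leq\eta/10\}$. The prescribed rectangles are then pairwise disjoint, and every fiber meets the interior of some $\psi_i(B)$.

A fiber with $|x|\leq\frac1{3k^2}$ meets $S,\psi_0(S^+),\psi_0(B),\psi_0(S^-)$, which have the same cyclic order as their images. Any other fiber meets one or two prescribed rectangles, so the cyclic order imposes no condition. If it meets two, then at least one of them lies in $\inte B$. In all cases, each arc of the fiber that is left free meets $\inte B$. Hence the prescription on a given fiber extends to a circle diffeomorphism satisfying the bounds on $\partial_yG$: let the derivative drop quickly to a tiny value next to the prescribed intervals, and put the missing length inside $\inte B$.

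To glue these extensions, mark the $x$--coordinates of the vertical sides of $B,P,\Delta$ and of the prescribed rectangles. They do not depend on $\eta$. Cover $\R/\Z$ by finitely many short open intervals, each containing at most one marked point. Over each interval use, independently of $x$, the extension built on the marked fiber (or on any fiber, if none is marked). It satisfies all the requirements over that interval. Now average these maps with a fixed partition of unity in $x$, after lifting them to $\R$ so that they agree on one prescribed interval, and hence on all of them. This preserves the prescriptions and the bounds on $\partial_yG$. The lifts differ by at most $8$, so $|\partial_xG|$ is bounded in terms of the partition of unity alone.
\end{proof}

From now on we fix
$$
\sigma=2c_*+2,\qquad R=k^{-20}\sigma^{-2},\qquad\eta=R^2,
$$
and the corresponding map $F$. We obtain $f$ from $F$ by one modification in $\Delta$ and another in $S$.

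\subsection{Inserting the disc map}

Let $\Theta$ be tame. By the disc theorem, there is a diffeomorphism $\theta$ with compact support in $\inte\D$ such that $\theta\circ\Theta(z)=z/k$. Then $\theta\circ\Theta\circ\theta^{-1}=\theta^{-1}/k$. Identify $\D$ with a small round disc in $\inte\Delta$ centered at $q$, and let $\Psi=\psi_q\circ\theta^{-1}:\Delta\to\psi_q(\Delta)$. We set $f=\Psi^{-1}$ on $\psi_q(\Delta)$.

The map $\Psi$ is conjugate to $\Theta$ on this disc, and an iterate of $\Psi$ sends $\Delta$ into it. Therefore $\Lambda=\bigcap_{n\geq0}\Psi^n(\Delta)$ has empty interior and satisfies part (1) of Theorem \ref{thm.embedding}. Also, there is a compact set $L\subset\Delta$ of zero area such that
\begin{equation}\label{eq.tame}
\sup_{n\geq0}\|d\Psi^n\|\text{ is bounded on compact subsets of }\Delta\setminus L.
\end{equation}

\subsection{The plug}

On $\{x>0\}$ we use the coordinates
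$$
u=\log_kx,\qquad r=16x^2y.
$$
We call $r$ the {\em label}. On $S$, the map $F$ is the time-one map of a linear vector field, which equals $\partial_u$ on $\{x>0\}$. The area form is a constant multiple of $x^{-1}du\,dr$. We will change the vector field inside the {\em box} $\{-4\leq u\leq-3,\ |r|\leq R\}$.

\defn{Walls, cores and lanes} Let $m_j=2\eta k^{-j}$. For $j\geq1$, the {\em wall} $W_j$ is the interval $[m_j-\eta k^{-3j},m_j+\eta k^{-3j}]$, and $W_j'$ is its closed middle third. Set $W_0=W'_0=\{m_0\}$. For $j\geq0$, the {\em core} $I_j$ is the open interval between $W_{j+1}$ and $W_j$. The {\em lane} $\wh I_j\supset I_j$ is the open interval between $W'_{j+1}$ and $W'_j$.

\defn{Targets} A {\em sequence of targets} is a sequence $(\zeta_j)_{j\geq0}$ in $\{x>0,\ k^{-2}<y<1\}$ whose labels $\rho_j=r(\zeta_j)$ are non-increasing and tend to zero, and where $\zeta_0$ is the point with $y=3/4$ and $r=R/4$.

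\begin{lemma}\label{lem.plug}
For every sequence of targets there is a $C^\infty$ vector field $X$, equal to the linear field outside the box, with the following properties. For $0<|r|\leq R$, the trajectory that leaves the box with label $r$ enters it with a label $g(r)$ and crosses it in time $1+T(r)$. The functions $g,T$ are smooth, $g$ is odd, $T$ is even, and:
\begin{enumerate}
\item[{\rm(P1)}] $T$ is non-increasing in $|r|$. On $\wh I_j$ it is constant and congruent to $u(\zeta_j)-u(p)$ modulo $1$.
\item[{\rm(P2)}] $g'\geq\frac13$ everywhere, and $g'\geq k^{2j}$ on $W_j'$ for $j\geq1$. On $\wh I_j$ we have $g'\geq k^{3j/4}$ and $\rho_j\leq g\leq\rho_j+5\eta k^{-j/4}$.
\item[{\rm(P3)}] The parametrized trajectories with exit label $|r|\geq m_J$ depend only on $\zeta_0,\ldots,\zeta_{J+1}$. The $C^1$ norm of $X$ on the box is bounded independently of the targets.
\end{enumerate}
\end{lemma}

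\begin{proof}
We first define $g$. On $I_j$, let
\begin{equation}\label{eq.g}
g(r)=\rho_j+2\eta k^{-j/4}+k^{3j/4}r.
\end{equation}
Across $W_j$, $j\geq1$, the function must increase by at least $2\eta k^{-j/4}(k^{1/4}-2)$. This is larger than $k^{2j}|W_j|=2\eta k^{-j}$. We can thus let $g'$ pass monotonically from its value on the adjacent core to $k^{2j}$ on each outer third of $W_j$, and take $g'\geq k^{2j}$ on $W_j'$. We do this by a rule that depends only on $j,\rho_{j-1},\rho_j$. Since $g(m_0)=R/4+4\eta$, we can extend $g$ to $[m_0,R]$ with $g'\geq\frac13$ and $g(r)=r$ for $r\geq R/2$. Then (P2) holds. The odd extension of $g$ is a homeomorphism of $[-R,R]$ and a diffeomorphism away from zero.

Fix smooth functions $\lambda,\chi:[-4,-3]\to[0,1]$ such that $\lambda=0$ for $u\leq-3.6$, $\lambda=1$ for $u\geq-3.4$, $\chi=1$ on $[-3.7,-3.3]$, and $\chi=0$ near the endpoints. The map
$$
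\Phi(u,r)=\big(u,(1-\lambda(u))g(r)+\lambda(u)r\big)
$$
is a homeomorphism of the box and a diffeomorphism away from $\{r=0\}$. Fix a smooth even partition of unity $(\beta_j)_{j\geq-1}$ of $\{0<|r|\leq R\}$ such that $\beta_{-1}=1$ near $R$, $\beta_0=1$ on $\wh I_0\cup[m_0,R/2]$, and $\beta_j=1$ on $\wh I_j$. Between these intervals, only the two adjacent functions are non-zero, and they are monotone. Given $1=c_{-1}\geq c_0\geq c_1\geq\cdots>0$, let $c=\sum c_j\beta_j$ and
\begin{equation}\label{eq.X}
X=\Phi_*\big[(1-\chi(u)+\chi(u)c(r))\,\partial_u\big]=(1-\chi)\partial_u+\sum_{j\geq-1}c_jX_j,
\end{equation}
where $X_j=\Phi_*[\chi\beta_j\partial_u]$. The second equality holds because $\lambda'=0$ where $\chi\neq1$.

Each $X_j$ is smooth and vanishes near $\{r=0\}$, and it depends only on the targets of index at most $j+1$. The field $X_{-1}$ does not depend on the targets. If $c_j\|X_j\|_{C^{j+1}}\leq2^{-j}$ for all $j\geq0$, then the right-hand side of \eqref{eq.X} is $C^\infty$ on the whole box, has uniformly bounded $C^1$ norm, and equals $\partial_u$ near the boundary. The crossing time is
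$$
1+T(r)=\int_{-4}^{-3}\frac{du}{1-\chi(u)+\chi(u)c(r)}.
$$
This is a continuous decreasing function of $c(r)$ that tends to infinity as $c(r)\to0$. Hence we can choose $c_0,c_1,\ldots$ successively, small enough and satisfying the congruence in (P1), with $c_j$ depending only on $\zeta_0,\ldots,\zeta_{j+1}$. Since $c$ is non-decreasing in $|r|$, properties (P1) and (P3) follow.
\end{proof}

We define $f$ on $S$ as the time-one map of $X$, and $f=F$ outside $S\cup\psi_q(\Delta)$. On $S$, the maps $f$ and $F$ differ only inside $\{-5<u<-3,\ |r|<R\}$. Thus $f$ is a $C^\infty$ endomorphism of degree $k$. We keep the notation $\psi_0$ for its inverse branch that sends $F(S)$ to $S$. By (P3), the norms of $df$ and $(df)^{-1}$ are bounded independently of the targets. Outside $\Delta$, they are also bounded independently of $\Theta$.

\subsection{Passages}

Define the {\em channel} $\cC$ and the {\em exterior} $E$ by
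$$
\cC=\left\{k^{-5}<x<\tfrac1{3k},\ |r|<R\right\}\subset S,\qquad E=M\setminus(\cC\cup\inte B\cup\inte P\cup\inte\Delta).
$$
The set $E$ is compact, and $|y|<k^{-2}$ on $\cC$. Lemma \ref{lem.base} gives the following rules.
\begin{enumerate}
\item[(T1)] We have $f^{-1}(B)\subset D^+\cup D^-\cup\inte B$, $f^{-1}(P)\subset\psi_p(P)\cup\cC\cup\inte B$ and $f^{-1}(\Delta)\subset\Delta\cup\inte B$. The pre-images of $z\in S$ other than $\psi_0(z)$ lie in $\inte B$, and so does $\psi_0(z)$ if $z\in S^\pm$.
\item[(T2)] Let $z\notin S\cup\inte B$. Then $f(z)\in S$ if and only if $|x(z)|\leq\frac1{3k^2}$, and in this case $k^{-2}<|y(f(z))|\leq4k^{-2}$.
\item[(T3)] $|\det df|\leq1/k$ on $E$, and $|\det df|\leq k^2$ on $P$.
\end{enumerate}

\defn{Gates} For $j\geq0$, the {\em gate} $\Gamma_j$ is the open set of $z\in\inte\psi_p^{\lfloor j/4\rfloor}(P)$ with $|r(z)|\in\wh I_j$.

\medskip
On $\psi_p^i(P)$ we have
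\begin{equation}\label{eq.label}
|r-y|\leq17k^{-i-1}|y|.
\end{equation}
Hence all points of $P$ satisfy $|r|<m_0$. Moreover, the rectangles $D_j^\pm=\psi_p^j(D^\pm)$ lie in $\Gamma_j$, and $|r|\in I_j$ on them.

\defn{Passages} An {\em entry point} is a point of $\cC$ with $u\leq-4$ and $r\neq0$. Its forward orbit crosses $\cC$, possibly spends some time in $\inte P$, and then leaves $\cC\cup\inte P$. The part of the orbit before it leaves is called a {\em passage}. The {\em label} of the passage is the value of $|r|$ after the box. The passage is {\em gated} if the first point after $\cC$ lies in a gate.

\defn{Feet} Let $z\in\Gamma_j$ and $\delta=u(z)-u(p)$. By (P1), the pre-orbit of $z$ along $\psi_0$ reaches the point with coordinates $u=u(\zeta_j)+\delta$ and $r=g(r(z))$, as long as this point belongs to $S$. We call it the {\em foot} of $z$.

\medskip
Here $|k^\delta-1|\leq8k^{-\lfloor j/4\rfloor-1}$. Together with (P2), this gives two facts.
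\begin{enumerate}
\item[(T4)] If $\zeta_j=\zeta_0$, then the feet of $\Gamma_j$ lie in $S^+\cup S^-$.
\item[(T5)] Let $\zeta=(x,y)$ be a possible target and $U$ a neighborhood of $\{(x,y),(x,-y)\}$. If $j$ is large in terms of $\zeta$ and $U$, and $\zeta_j=\zeta$, then the feet of $\Gamma_j$ lie in $U$.
\end{enumerate}

\begin{lemma}\label{lem.area}
The product of $|\det df|$ along a passage that is not gated is at most $1$.
\end{lemma}

\begin{proof}
The map from the entry point to the first point after $\cC$ has the form $(u,g(r))\mapsto(u+n-T(r),r)$. It takes a point with $x\leq k^{-4}$ to a point with $x\geq\frac1{3k}$, so its Jacobian is at most $3k^{-3}/g'(r)$. By (P2), we are done if the passage does not meet $\inte P$. Otherwise it has $i$ points in $\inte P$, which contribute at most $k^{2i}$. If $|r|\in\wh I_j$, then $i\leq\lfloor j/4\rfloor$ because the passage is not gated. If $|r|\in W_j'$, then $i\leq j$ by \eqref{eq.label}. In both cases $k^{2i}\leq g'(r)$.
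\end{proof}

In the sequel, $C$ denotes constants that depend neither on $j$ nor on the targets.

\begin{lemma}\label{lem.core}
Let $z\in P$ with $|r(z)|\in I_j$, and assume that $\psi_0(z),\ldots,\psi_0^n(z)\in\cC$. Then $\|d(\psi_0^n)_z\|\leq Ck^{3j/4}$. Moreover, on the component of $P\cap\{|r|\in I_j\}$ that contains $z$, the first coordinate of $\psi_0^n$ depends only on $x$ and has derivative at most $1$, and the second coordinate is affine in $y$.
\end{lemma}

\begin{proof}
By \eqref{eq.X} we have $\psi_0^n(u,r)=\Phi(\phi(u),r)$. Here $\phi$ is the time $-n$ map of $(1-\chi+\chi c_j)\partial_u$, and $\lambda,\chi$ are extended by constants. The number $\phi'(u)$ is the ratio of the speeds at $\phi(u)$ and at $u$. The latter speed is $1$, so $0<\phi'\leq1$. Also $\phi(u)\leq u$. By \eqref{eq.g}, $\Phi$ is affine in $r$ on each of $\pm I_j$, and its derivative there has norm at most $Ck^{3j/4}$. Finally, the change of coordinates $(x,y)\mapsto(u,r)$ is linear in $y$ and bi-Lipschitz on $\overline{\cC}\cup P$.
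\end{proof}

For even $J\geq8$, define the compact sets
\begin{align*}
Y_J&=\left\{z\in P:|y|\leq\eta k^{-J/2}\ \text{ or }\ \big||y|-m_a\big|\leq k^{-J/2}m_a\text{ for some }a\geq1\right\},\\
\Sigma_J&=E\cap\left(F(Y_J)\cup\left\{\tfrac1{3k}\leq x\leq\tfrac13,\ |r|\leq m_J\right\}\right).
\end{align*}
They do not depend on the targets, and $\area(\Sigma_J)\to0$ as $J\to\infty$.

\begin{lemma}\label{lem.deep}
Let $w\in P\setminus Y_J$ and $z=\psi_p^i(w)$. If $|r(z)|<m_J$, then there is $j\geq J$ such that $z\in\Gamma_j$, $|r(z)|\in I_j$ and $i\geq j-J/2$.
\end{lemma}

\begin{proof}
Take $j\geq J$ with $m_{j+1}\leq|r(z)|<m_j$. Since $|y(z)|>\eta k^{-J/2-i}$, estimate \eqref{eq.label} gives $k^{j-J/2-i}<3$. Hence $i\geq j-J/2$. In particular, $i\geq J/2$ and $i>\lfloor j/4\rfloor$. It remains to show that $|r(z)|\notin W_{j'}$ for $j'\in\{j,j+1\}$. Otherwise, \eqref{eq.label} gives $|y(w)|=m_{j'-i}(1+\delta)$ with $|\delta|\leq k^{-2J}+18k^{-J/2-1}\leq k^{-J/2}$. We have $j'-i\geq1$ because $|y(w)|\leq\eta$, and so $w\in Y_J$, a contradiction.
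\end{proof}

\section{Exact maps with several measures of maximal entropy}\label{sec.targets}

In this section we prove Theorems \ref{thm.main} and \ref{thm.embedding}. The main step is the following.

\begin{proposition}\label{prop.return}
There are a sequence of targets and a norm $\|\cdot\|_*$ on $\R^2$ such that:
\begin{enumerate}[{\rm(1)}]
\item $f^n(\partial B)\cap B=\emptyset$ for all $n\geq1$;
\item if $z\in B$ first returns to $B$ at time $n\geq1$, then $\|(df^n_z)^{-1}\|_*\leq\frac12$;
\item every point $(0,y)$ with $k^{-2}<|y|<1$ lies in the closure of $\bigcup_{n\geq0}f^{-n}(B)$.
\end{enumerate}
\end{proposition}

\subsection{The set to be avoided}

Let $J\geq8$ be even. Let $K_J\supset E$ be the compact set obtained by removing the following open sets from $M$:
\begin{enumerate}[$\circ$]
\item $\inte B$, $\inte\Delta$, and $\psi_0(\Gamma_j)$ for all $j\geq0$;
\item the points of $\cC$ on trajectories with exit label $|r|<m_J$, including the axis $r=0$;
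\item the points of $\inte P$ with $|y|<m_J/2$.
\end{enumerate}
A passage is contained in $K_J$ exactly when it is not gated and its label is at least $m_J$. Passages with label at least $m_J$ have bounded length, and a pre-orbit in $K_J$ cannot remain in $\cC\cup\inte P$ forever. Put
$$
A_J=\Sigma_J\cup\partial B\cup(f(L)\cap E)\subset E.
$$

\defn{The set $Z_J$} It is the set of points with a pre-orbit in $K_J$ that is infinite or ends in $A_J$.

\medskip
The set $Z_J$ is compact, since a limit of such pre-orbits is infinite or ends in $A_J$. By (P3), the sets $K_J,Z_J$ and the map $f|_{K_J}$ depend only on $\zeta_0,\ldots,\zeta_{J+1}$. The next estimate does not depend on the targets at all.

\begin{lemma}\label{lem.bad}
$\area(Z_J\cap E)\leq2\area(\Sigma_J)$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the first return map of $f$ to $E$, defined at the points that return without leaving $K_J$. A return consists of one step from $E$, possibly followed by a passage that is not gated. By (T3) and Lemma \ref{lem.area}, $\mathcal R$ is piecewise an iterate of $f$ with Jacobian at most $1/k$. Thus $\area(\mathcal R(A))\leq\area(A)/k$ for every Borel set $A\subset E$. The lemma follows, because
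$$
Z_J\cap E\subset\bigcup_{n\geq0}\mathcal R^n(A_J)\ \cup\ \bigcap_{n\geq0}\mathcal R^n(E)
$$
and $\area(A_J)=\area(\Sigma_J)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.return}}

We will choose points $\xi_0=\zeta_0,\xi_1,\ldots$ and integers $0=j_0<j_1<\cdots$, and set $\zeta_j=\xi_n$ for $j_n\leq j<j_{n+1}$.

\defn{Checkpoints} If $n\geq1$ and $j_n\leq j<j_{n+1}$, the entry point of a passage gated at $\Gamma_j$ is called a {\em checkpoint} of level $n$ and index $j$.

\defn{Legs} A {\em leg} is a pre-orbit that starts in $B$ or at a checkpoint, and is stopped at the first later time at which it is in $B$ or at a checkpoint. A leg may be infinite.

\medskip
By (T1) and (T4), every pre-orbit of the entry point of a passage gated at $\Gamma_j$ with $j<j_1$ goes from $S$ into $\inte B$ within $C$ steps.

\medskip
\noindent
{\sc Step 1:} There is $C_0\geq1$, independent of the targets, such that every leg starting in $B$ avoids $\partial B$ after time zero and satisfies the following.
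\begin{enumerate}[(a)]
\item If it ends at a checkpoint of index $j$, then its cost is at most $C_0k^{-j/4}$.
\item If it ends in $B$, then its derivative is $\left[\begin{smallmatrix}a&0\\b&c\end{smallmatrix}\right]$ with $|a|\leq1/k$, $|b|\leq C_0$ and $|c|\leq\frac12$.
\end{enumerate}

\begin{proof}[Proof of Step $1$]
By (T1), the leg either goes directly to $\inte B$, or it follows $D^\pm_0,\ldots,D_j^\pm$ for some $j$, or it stays in $P$ forever. From $D_j^\pm$ it goes to $\inte B$ or follows $\psi_0$. In the latter case it stays in $S$ until it jumps to $\inte B$ or reaches a checkpoint. The cost up to $D_j^\pm$ is $k^{-j-1}$, so by Lemma \ref{lem.core} the total cost is at most $Ck^{-j/4}$. This proves (a) and the bound on $b$. The triangular form and the bound on $a$ follow from Lemma \ref{lem.core} and (F1)--(F4). For the same reasons, the inverse branch in (b) sends a vertical segment of $B$, of length $2\eta$, affinely into a rectangle of height at most $\eta$. Hence $|c|\leq\frac12$.
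\end{proof}

Let $\ve=1/(4C_0)$ and $\|(v_1,v_2)\|_*=|v_1|+\ve|v_2|$. The matrices in (b) have norm at most $\frac12$ for $\|\cdot\|_*$.

\medskip
\noindent
{\sc Step 2:} Choice of $\xi_n$.

\medskip
Fix a sequence $(y_n)$ dense in $(k^{-2},1)$. Assume that $\xi_{n-1}$ and $j_{n-1}$ have been chosen, and let
$$
V_n=\left\{x>0,\ k^{-2}<y<1,\ |y-y_n|<\tfrac1n,\ r<\tfrac12r(\xi_{n-1})\right\}.
$$
This open set and its reflection $V_n'$ under $y\mapsto-y$ lie in $S\cap E$. Choose an even $J\geq j_{n-1}+8$ with $2\area(\Sigma_J)<\area(V_n)$. We will take $j_n>J+1$, so $\zeta_0,\ldots,\zeta_{J+1}$ and $Z_J$ are already determined. By Lemma \ref{lem.bad}, there is $\xi_n\in V_n$ such that neither $\xi_n$ nor its reflection belongs to $Z_J$. Fix a compact neighborhood $U_n\subset(V_n\cup V_n')\setminus Z_J$ of these two points. By (T5), if $j_n$ is large then the feet of $\Gamma_j$ lie in $U_n$ for $j_n\leq j<j_{n+1}$. We only consider such $j_n$.

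\medskip
\noindent
{\sc Step 3:} There is $C_n$, independent of $j_n$ and of all later choices, such that every leg starting at a checkpoint of level $n$ avoids $\partial B$ and satisfies the following.
\begin{enumerate}[(a)]
\item If it ends at a checkpoint of index $j$, then its cost is at most $C_nk^{-j/4}$.
\item If it ends in $B$, then its cost is at most $C_n$.
\end{enumerate}

\begin{proof}[Proof of Step $3$]
In this proof, ``bounded'' means bounded in terms of the choices made so far. The leg first makes a bounded number of linear steps in $S$, until it jumps to $\inte B$ or reaches a foot in $U_n$. Assume the latter.

Since $U_n$ is compact and disjoint from $Z_J$, the pre-orbits in $K_J$ of its points have bounded length, and their union is a compact set $Q$ disjoint from $A_J$. Follow the leg from $U_n$ for as long as it stays in $K_J$, and let $z$ be the last point of this part that lies in $E$. The cost up to $z$ is bounded, and $z\in Q$. The next point $w$ of the leg is not in $E$, so there are four cases.

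\smallskip
{\em Case 1: $w\in\inte B$.} The leg ends, with bounded cost.

\smallskip
{\em Case 2: $w\in\inte\Delta$.} Then $w$ belongs to the compact set $\Delta\cap f^{-1}(Q\cap E)$, which is disjoint from $L$. The leg follows $\Psi$ until it jumps to $\inte B$, if it ever does. Its cost is bounded by \eqref{eq.tame}.

\smallskip
{\em Case 3: $w\in\cC$.} Since $z\notin\Sigma_J$, the point $w$ ends a passage with label larger than $m_J$. This passage does not meet $\inte P$, so it lies in $K_J$. By the choice of $z$, the leg cannot run through it back to $E$. Hence the leg jumps to $\inte B$ in bounded time.

\smallskip
{\em Case 4: $w\in\inte P$.} Since $z\notin\Sigma_J$, we have $w\notin Y_J$. The leg stays in $P$ forever, or it follows $\psi_p$ up to a point $w'=\psi_p^i(w)$ and then goes to $\inte B$ or to $\cC$. Only the last possibility needs an argument.
\begin{enumerate}[$\circ$]
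\item Assume that $|r(w')|\geq m_J$. Then $i$ and the time spent in $\cC$ are bounded. If $w'$ is not in a gate, the leg jumps to $\inte B$ as in Case 3. Otherwise $w'\in\Gamma_j$ with $j\leq J$.
\item Assume that $|r(w')|<m_J$. By Lemmas \ref{lem.deep} and \ref{lem.core}, $w'\in\Gamma_j$ for some $j$, and the cost from $w$ to any point of the leg in $\cC$ is at most $k^{-j+J/2}\cdot Ck^{3j/4}$.
\end{enumerate}
So whenever $w'\in\Gamma_j$, the cost up to any point in $\cC$ is a bounded multiple of $k^{-j/4}$. From $\cC$ the leg jumps to $\inte B$ or reaches the entry point. If $j\geq j_1$, this point is a checkpoint of index $j$. If $j<j_1$, the leg ends in $\inte B$ within $C$ further steps.

\smallskip
In all cases the leg is contained in $Q\cup S\cup P\cup\Delta\cup\inte B$, which is disjoint from $\partial B$.
\end{proof}

We now choose $j_n$ so large that, in addition to the requirements of Step 2,
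\begin{equation}\label{eq.choice}
C_nk^{-j_n/4}\leq\frac{\ve}{4C_0}.
\end{equation}
This completes the induction. Since $r(\xi_n)$ decreases to zero, $(\zeta_j)$ is a sequence of targets.

\medskip
\noindent
{\sc Step 4:} Conclusion.

\medskip
Every pre-orbit of a point of $B$ is made of legs, so Steps 1 and 3 give (1). For (2), read the orbit of $z$ up to its first return as a pre-orbit. If it has no checkpoint, apply Step 1(b). Otherwise, let its checkpoints have levels $n_1,\ldots,n_s$ and indices $i_1,\ldots,i_s$, so that $i_a\geq j_{n_a}$. By Steps 1 and 3 and by \eqref{eq.choice}, its cost is at most
$$
C_0\prod_{a=1}^sC_{n_a}k^{-i_a/4}\leq\frac\ve4.
$$
Since $\ve\|v\|\leq\|v\|_*\leq2\|v\|$, we obtain (2). Finally, the feet of $D^+_{j_n}$ lie in $V_n$, those of $D^-_{j_n}$ lie in $V'_n$, and their forward orbits enter $B$. The sets $V_n,V'_n$ lie within distance $o(1)$ of $(0,\pm y_n)$ as $n\to\infty$. This gives (3) and proves Proposition \ref{prop.return}. \qed

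\subsection{Exactness}

From now on, $f$ is the map given by Proposition \ref{prop.return}.

\begin{lemma}\label{lem.dense}
The set $\bigcup_{n\geq0}f^{-n}(\inte B)$ is dense in $M$.
\end{lemma}

\begin{proof}
By contradiction, let $V$ be a non-empty open set whose iterates avoid $\inte B$. Being open, they avoid $B$. The points whose forward orbit stays in $S\cup P\cup\Delta$ lie in $\Lambda\cup\{x=0\}\cup\{y=0\}$, which is nowhere dense. After shrinking and iterating $V$, we may thus assume that it is disjoint from $S\cup P\cup\Delta$. By (T1), its iterates avoid $\Delta$. Let $\gamma\subset V$ be a horizontal segment, oriented by $dx>0$.

\medskip
\noindent
{\sc Claim:} The iterates of a vector tangent to $\gamma$ have slope at most $\sigma$ in absolute value when they are based outside $\cC$. Their component $dx$ is multiplied by $k$ at each step from outside $\cC$, and by at least $1$ over each complete crossing of $\cC$.

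\begin{proof}[Proof of the claim]
We use induction along the orbit. A step from outside $\cC\cup P$ multiplies $dx$ by $k$. By (F5), it sends slopes bounded by $\sigma$ to slopes bounded by $(c_*+k^{-2}\sigma)/k\leq\sigma$.

Before a crossing of $\cC$, the orbit enters $S$ at a point with $x>0$ and $|r|<R$. By (T2), $|y|>k^{-2}$ at this point, so $\sigma x\leq|y|$ by the choice of $R$. Since $r=16x^2y$, the vector satisfies
$$
du>0\quad\text{and}\quad0<d|r|\leq3R\log k\cdot du.
$$
The linear steps preserve $du$ and $dr$. Let $du',dr'$ be the components after the box. Since $T$ is non-increasing in $|r|$ and $g'\geq\frac13$, we have
$$
du'=du-T'dr'\geq du\quad\text{and}\quad|dr'|\leq3|dr|.
$$
As $x$ increases along the crossing, so does $dx=x\log k\cdot du$. At the first point after $\cC$ we have $x\geq\frac1{3k}$, so the slope is at most $20k^3R\leq1$.

The orbit can enter $P$ only at such a point. Steps from $\psi_p(P)$ preserve slopes, and the last step in $P$ gives a slope at most $(c_*+k)/k\leq\sigma$.
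\end{proof}

We deduce that some iterate of $\gamma$ meets the fiber $x=0$. Otherwise no iterate meets a fiber $x=i/k$, so each iterate lies in one column $i/k<x<(i+1)/k$. Only the column $0<x<1/k$ meets $\cC$. An iterate of $\gamma$ in this column eventually leaves it, since its points can enter $\cC$ only with non-zero label. Hence infinitely many iterates of $\gamma$ are disjoint from $\cC$. By the claim, they are graphs over intervals whose lengths tend to infinity, which is impossible inside a column.

At the first time an iterate of $\gamma$ meets $x=0$, it does so outside $S$, by (T1). By (T2), the next iterate of $V$ is a neighborhood of a point $(0,y)$ with $k^{-2}<|y|\leq4k^{-2}$. This contradicts Proposition \ref{prop.return}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.embedding}]
We first prove that $f$ is exact. Let $V$ be a non-empty open set. By Lemma \ref{lem.dense} and Baire's theorem, some $z\in V$ visits $\inte B$ at infinitely many times $n_0<n_1<\cdots$. By Proposition \ref{prop.return}(1), the image of $B$ under an inverse branch of $f^n$, $n\geq1$, is either contained in $\inte B$ or disjoint from $B$. Hence Proposition \ref{prop.return}(2) shows that the inverse branch of $f^{n_s-n_0}$ sending $f^{n_s}(z)$ to $f^{n_0}(z)$ contracts $B$ by a factor $2^{-s}$. For large $s$ its image lies in $f^{n_0}(V)$, and so $f^{n_s}(V)\supset B$.

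Now take any point of $M$ and apply $\psi_0$ twice. Either one of the points obtained lies in $S$, and then it has a pre-image in $B$, or we reach a point outside $S$ with $|x|\leq\frac1{3k}$. By (T2), the image of this point under $\psi_0$ lies in $B$. So every point has a pre-orbit that reaches $B$ within three steps. Since $f(B)\supset B$, we get $f^3(B)=M$, and $f$ is exact.

It remains to prove (2). Let $\mu$ be ergodic with $\mu(\Lambda)=0$. If $\mu(B)>0$, then Proposition \ref{prop.return}(2) shows that $\mu$ has no negative Lyapunov exponent, and $h_\mu(f)\leq\log k$ by \eqref{eq.ruelle}. If $\mu(B)=0$, then $\Delta$ is invariant modulo $\mu$, by (T1). The points whose forward orbit stays in $\Delta$ are those of $\Lambda$, so $\mu(\Delta)=0$. By \eqref{eq.ruelle}, $h_\mu(f)\leq2\log\sup_{M\setminus\Delta}\|df\|$. This number is bounded independently of $\Theta$ and of the targets.
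\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take a gradient-like embedding of $\D$ with $m$ sinks and $m-1$ saddles, and replace a trapping disc around each sink by Smale's horseshoe map. We obtain an Axiom A embedding $\Theta_0$ whose non-wandering set consists of $m$ horseshoes, each conjugate to the full shift on two symbols, and of finitely many fixed sinks and saddles.

For a $C^2$ diffeomorphism, the stable set of a basic set that is not an attractor has zero area \cite[Theorem 4.11]{Bow}. Thus the complement of the basins of the sinks is a compact set of zero area. Applied to the inverse, the same theorem shows that $\Lambda_{\Theta_0}$, which is the union of the unstable sets, has zero area. Hence $\Theta=\Theta_0^a$ is tame for every $a\geq1$.

Choose $a$ with $a\log2>\max\{H,\log k\}$ and apply Theorem \ref{thm.embedding}. Then $\htop(f)=a\log2>\log\deg(f)$. The ergodic measures of maximal entropy are exactly the uniform Bernoulli measures on the $m$ horseshoes.
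\end{proof}

\section{Non-uniformly hyperbolic volume-preserving endomorphisms}\label{sec.conservative}

In this section we prove Theorem \ref{thm.conservative}. The notation is independent of the previous two sections. We build a path in $\mathcal U$ along which the entropy passes from $\log\deg(f)$ to a larger value, and we look at the transition.

Let $N\geq7$ and $0<\ve<1/N$, with $N\ve\log(1/\ve)\leq1$. Take a smooth $w_0:\R/N\Z\to[0,1]$, supported in an interval of length less than $2$, with $\sum_{i=0}^{N-1}w_0(x+i)=1$. Let $w=\ve+(1-N\ve)w_0$. A primitive of $w$ is a diffeomorphism $\R/N\Z\to\R/\Z$, and its inverse taken modulo $1$ is a circle map $e$ of degree $N$. At each point, the derivatives of the $N$ inverse branches of $e$ add up to $1$, and at least $N-2$ of them equal $\ve$. In particular, $e$ preserves the Lebesgue measure.

For $t\geq1$, let $S_t$ be the area-preserving diffeomorphism of $\T^2=\R^2/\Z^2$ with $S_t^{-1}(x,y)=(t\sin2\pi x-y,x)$, and let
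$$
f_t=(e\times e)\circ(24\,{\rm Id})\circ S_t.
$$
This is a volume-preserving endomorphism of degree $d=24^2N^2$. Its linear part has no real eigenvalue, so it is transitive by \cite{And}. The next estimate uses the method of \cite{ACS}: a strong shear expands a given vector at most of the pre-images.

\begin{lemma}\label{lem.average}
There is an absolute constant $C$ such that $C(f_t)\geq\frac14\log t-C$.
\end{lemma}

\begin{proof}
Choose pre-images at random, with probabilities $|\det df_t|^{-1}$. The derivative of one backward step is
$$
A=\frac1{24}\begin{bmatrix}\tau&-1\\1&0\end{bmatrix}\begin{bmatrix}w_1&0\\0&w_2\end{bmatrix},\qquad\tau=2\pi t\cos2\pi x.
$$
Here $w_1,w_2$ are the derivatives of the chosen branches of $e$. Given these branches, $x$ is uniformly distributed on a coset of $\frac1{24}\Z$. Below, $c$ denotes positive absolute constants.

Let $v=(v_1,v_2)$ and $(a,b)=(w_1v_1,w_2v_2)$. The pre-image of a short enough interval under $x\mapsto\cos2\pi x$ consists of at most two arcs of length less than $\frac1{24}$. Hence $|\tau a-b|\geq ct|a|$ with probability at least $\frac{11}{12}$. Since $|b|\leq|\tau a-b|+2\pi t|a|$, in this event
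$$
|(Av)_1|\geq cw_1w_2\|v\|\qquad\text{and}\qquad|(Av)_1|\geq ctw_1w_2|v_1|.
$$
In any event, $\|Av\|\geq cw_1w_2\|v\|/t$.

Now apply two steps to a unit vector, and let $W$ be the product of the four weights. The resulting norm is always at least $cW/t^2$, and it is at least $cWt$ with probability at least $\frac56$. The expectation of each $\log(1/w_i)$ is at most $1+N\ve\log(1/\ve)\leq2$. So the expected logarithm of the norm is at least $\frac12\log t-2C$.
\end{proof}

Let $\omega_t=\log\|(df_t)^{-1}\|$, and let $Q_t$ be the set of points at which $w_1=w_2=\ve$. Then
\begin{equation}\label{eq.omega}
\omega_t\leq\log t+\mathbf 1_{Q_t}\log\ve.
\end{equation}
The smallest Lyapunov exponent of an ergodic measure $\mu$ is at least $-\int\omega_t\,d\mu$.

\defn{Balanced measures} An invariant measure is {\em balanced} if, given $f_t(z)$, the point $z$ is uniformly distributed among the $d$ pre-images.

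\medskip
Balanced measures are the stationary measures of a Feller Markov chain. They form a non-empty compact convex set, whose extreme points are ergodic. They have folding entropy $\log d$, hence entropy at least $\log d$. They give $Q_t$ measure at least $(1-2/N)^2\geq\frac12$.

\begin{proof}[Proof of Theorem \ref{thm.conservative}]
We choose the parameters in the order $t_0,N,t_1,\ve$. By Lemma \ref{lem.average}, there is an absolute $t_0>1$ with $f_t\in\mathcal U$ for all $t\geq t_0$. Fix $N>16t_0$, and then $t_1>t_0$ with $\frac14\log t_1-C>\log d$. Finally, take $\ve$ so small that
$$
\log t_1+\tfrac12\log\ve<0\qquad\text{and}\qquad\frac{\log t_0}{|\log\ve|}\log d<\log2.
$$
By \eqref{eq.omega}, for $t\in[t_0,t_1]$ every balanced measure satisfies $\int\omega_t\,d\mu<0$. In particular, the ergodic ones have two positive exponents.

We claim that $\htop(f_{t_0})=\log d$. By \eqref{eq.ruelle}, it is enough to bound the entropy of an ergodic $\mu$ with a negative exponent. Since $f_{t_0}$ expands area, there is only one such exponent, and its absolute value is at most $\log t_0$. Also $\int\omega_{t_0}d\mu>0$, so $\mu(Q_{t_0})\leq\log t_0/|\log\ve|$. Each point has at most $4d/N$ pre-images outside $Q_{t_0}$. Therefore
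$$
h_\mu(f_{t_0})\leq\left[\log2+\mu(Q_{t_0})\log d+\log\tfrac{4d}N\right]+\log t_0\leq\log\tfrac{16t_0d}{N}<\log d,
$$
where the bracket bounds the folding entropy.

On the other hand, $\htop(f_{t_1})>\log d$. Indeed, the integrated Lyapunov exponents of the volume satisfy $\lambda^+\geq-\lambda^-\geq C(f_{t_1})>\log d$ (see \cite{ACS}), and the entropy of the volume is at least $\lambda^+$ by the Pesin entropy formula \cite{Liu98}.

The set $\mathcal T=\{t\in[t_0,t_1]:\htop(f_t)>\log d\}$ is open in $[t_0,t_1]$. Indeed, an ergodic measure with entropy larger than $\log d$ is hyperbolic by \eqref{eq.ruelle}. Its entropy is then approximated by that of uniformly hyperbolic horseshoes in the natural extension \cite{Yan}, and these persist under perturbation. Hence $t_*=\inf\mathcal T$ satisfies $\htop(f_{t_*})=\log d$. So every ergodic balanced measure of $f_{t_*}$ is a measure of maximal entropy with two positive exponents.

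Take $s_n\in\mathcal T$ converging to $t_*$, and ergodic measures $\mu_n$ of $f_{s_n}$ with entropy larger than $\log d$. Each $\mu_n$ has a negative exponent, so $\int\omega_{s_n}d\mu_n>0$. Let $\mu$ be an accumulation point of $(\mu_n)$. Entropy is jointly upper semicontinuous in the measure and the $C^\infty$ map \cite{New}. Thus $\mu$ is a measure of maximal entropy for $f_{t_*}$, and $\int\omega_{t_*}d\mu\geq0$. Some ergodic component $\nu$ of $\mu$ has these two properties as well. It is not balanced, so $F_\nu(f_{t_*})<\log d=h_\nu(f_{t_*})$. By \eqref{eq.ruelle}, $\nu$ is of saddle type.
\end{proof}

\section{Codimension one partially hyperbolic endomorphisms}\label{sec.ph}

In this section we prove Theorem \ref{thm.ph}. Let $f:M\to M$ satisfy its hypotheses, and write $d=\deg(f)$. We use the following facts from \cite[Section 6]{LOP}. Every infinite pre-orbit has a local unstable disc of uniform size, which is uniformly transverse to $E^c$ and uniformly contracted along the pre-orbit. There is $\chi>0$ such that every ergodic measure of maximal entropy has negative center exponent and gives positive measure to
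$$
\mathcal Z=\{z:\|df^n_z|_{E^c}\|\leq e^{-n\chi}\text{ for all }n\geq0\}.
$$
By a {\em center curve} we mean a $C^1$ curve tangent to $E^c$. Fix an ergodic measure of maximal entropy $\nu$, and a short center arc $\gamma$ whose midpoint $w$ lies in the support of $\nu$.

\begin{lemma}\label{lem.long}
The lengths of the components of $f^{-n}(\gamma)$, $n\geq0$, are unbounded.
\end{lemma}

\begin{proof}
Fix $\log d<h<h_\nu(f)$. By the Brin--Katok theorem \cite{BK}, there are $\ve>0$ and $\mathcal Z'\subset\mathcal Z$ of positive measure such that, for all large $n$, the $(n,\ve)$--Bowen balls centered in $\mathcal Z'$ have measure at most $e^{-hn}$. Take $\delta<\ve/4$, much smaller than the length of $\gamma$, such that $\log\|df|_{E^c}\|$ varies by less than $\chi$ between points at distance at most $2\delta$. Let $O$ be a very small ball around $w$. By the ergodic theorem, there are $a>0$ and infinitely many $n$ with $\nu(\mathcal Z'\cap f^{-n}(O))\geq a$. For large such $n$, this set has an $(n,\ve)$--separated subset with at least $ae^{hn}$ points.

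Let $z$ be one of these points, and choose an infinite pre-orbit of $f^n(z)$ that passes through $z$ at time $n$. If $O$ is small enough, its unstable disc meets $\gamma$ near $w$. Pulling this intersection back, we obtain $z'\in f^{-n}(\gamma)$ whose first $n$ iterates are $\delta$--close to those of $z$. By the choice of $\delta$ and induction, a center arc through $z'$ of length at most $\delta$ has iterates of length at most $\delta$ up to time $n$. In particular, its $n$--th iterate does not reach the endpoints of $\gamma$. So $f^{-n}(\gamma)$ contains an arc of length $\delta$ through $z'$, and this arc lies in the $(n,2\delta)$--Bowen ball of $z$.

We have found at least $ae^{hn}$ disjoint arcs of length $\delta$ in $f^{-n}(\gamma)$. This set has only $d^n$ components, and the lemma follows.
\end{proof}

Let $X$ be the set of limits of sequences $z_i\in f^{-n_i}(\gamma)$ such that the length of the component of $z_i$ tends to infinity on both sides of $z_i$.

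\begin{lemma}\label{lem.full}
$X=M$.
\end{lemma}

\begin{proof}
The set $X$ is compact, and it is non-empty by Lemma \ref{lem.long}. Since $f$ is a covering that distorts lengths by a bounded factor, $f^{-1}(X)=X$. By the Arzel\`a--Ascoli theorem, each point of $X$ lies on a center curve in $X$ that is infinite in both directions.

Choose $N$ such that $df^N$ expands the quotient bundle $TM/E^c$ by a factor at least $3$. Assume that $f^N(z)$ is at a small distance $\rho$ from $X$. Let $z'\in X$ be the pre-image near $z$, under $f^N$, of a point of $X$ nearest to $f^N(z)$. The distance from $z$ to $z'$ is $O(\rho)$. The distance from $z$ to a center curve through $z'$ is at most $\rho/3+o(\rho)$, uniformly in $z$. Thus there is $\rho_0>0$ such that
$$
{\rm dist}(f^N(z),X)\leq\rho_0\ \Longrightarrow\ {\rm dist}(z,X)\leq\tfrac12\,{\rm dist}(f^N(z),X).
$$
It follows that the iterates of an open set at positive distance from $X$ stay uniformly away from $X$. By transitivity there is no such non-empty open set, and so $X=M$.
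\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ph}]
Existence is proved in \cite{AC}. Let $\mu,\nu$ be ergodic measures of maximal entropy. Restrict their lifts to Pesin blocks of positive measure, and take $\wh z,\wh w$ in the supports of these restrictions. The local stable manifold of $\wh w$ is a center curve. Let $\gamma$ be a short arc of it, centered at the projection $w$ of $\wh w$.

By Lemma \ref{lem.full}, arcs of $\bigcup_nf^{-n}(\gamma)$ pass arbitrarily close to the center of the local unstable disc of $\wh z$, and they are long on both sides. This disc has codimension one and is transverse to $E^c$, so one of these arcs crosses it transversally. Hence an iterate of the disc crosses $\gamma$ transversally. Local invariant manifolds vary continuously on Pesin blocks, so the crossing persists for the points of the blocks near $\wh z$ and $\wh w$. This gives $\mu\preceq\nu$. By symmetry $\nu\preceq\mu$, and \cite[Theorem A]{LOP} implies that $\mu=\nu$.
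\end{proof}

\end{document}
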